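\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Vol}{\mathrm{Vol}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[Spectral rigidity of space forms]{Spectral rigidity of space forms in the $C^0$ and Gromov--Hausdorff topologies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Constant curvature is shown to be determined by the Laplace spectrum in a $C^0$ neighborhood of every closed space form, in every dimension and with no assumption on the curvature of the competing metric. The same is proved in a Gromov--Hausdorff neighborhood under an arbitrary lower Ricci bound. In particular, a manifold isospectral to $S^n$ is round if it is $(1+\varepsilon_n)$-bi-Lipschitz to $S^n$, or if its Ricci curvature is at least $n-1-\varepsilon_n$. These results follow from an estimate that recovers the $L^2$ deviation from constant curvature from three heat invariants.
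\end{abstract}
\maketitle

\section{Introduction}
This paper is concerned with the problem of hearing constant curvature. Let $(M_0,g_0)$ be a closed $n$-manifold of constant sectional curvature $\kappa$, with $n\geq3$. A closed $n$-manifold $(M,g)$ isospectral to it will be shown to have constant curvature $\kappa$ in each of the following situations:
\begin{itemize}
\item[(A)] $M=M_0$ and $(1-\varepsilon)g_0\leq g\leq(1+\varepsilon)g_0$;
\item[(B)] $\Ric_g\geq-\Lambda g$ and $d_{GH}\big((M,g),(M_0,g_0)\big)\leq\varepsilon$.
\end{itemize}
Here $\Lambda\geq 0$ is arbitrary, and $\varepsilon>0$ depends only on $g_0$ and, in case (B), on $\Lambda$. All manifolds are connected and all metrics are smooth. Condition (A) describes the topology in which eigenvalues are naturally continuous, and it gives no control on any derivative of $g$. The unrestricted problem, with no closeness assumption, is not settled here.

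We begin by reviewing the heat invariants and the earlier rigidity results, the Gauss--Bonnet functional, and the smoothing properties of the Ricci flow.

\subsection{Heat invariants and earlier results}
Let $\Rm$, $\Ric$ and $S$ be the curvature tensor, the Ricci tensor and the scalar curvature. Integrals and norms are taken with respect to the metric under consideration, and $\|\cdot\|$ is the $L^2$ norm. As $t\to0$, the heat trace has the expansion $(4\pi t)^{-n/2}(a_0+a_1t+a_2t^2+\cdots)$, where \cite{BGM}
\begin{equation}\label{heat}
a_0=\Vol,\qquad a_1=\frac16\int S,\qquad a_2=\frac1{360}\int\big(2|\Rm|^2-2|\Ric|^2+5S^2\big).
\end{equation}
Isospectral manifolds thus share their dimension and these three numbers.

Following Berger, Tanno \cite{Tanno73} used the heat invariants to show that constant curvature is determined by the spectrum for $n\leq5$, and that the round sphere is determined for $n\leq6$. The coefficient of the squared traceless Ricci tensor in $a_2$ is a positive multiple of $6-n$, and the problem is open for $n\geq7$, even for spheres. In arbitrary dimension, local results were obtained by Tanno \cite{Tanno80} for spheres, by Kuwabara \cite{Kuwabara} for flat manifolds and by Sharafutdinov \cite{Shar} for hyperbolic manifolds. They require the metric to be close to the model together with its derivatives, or the sectional curvature to be almost constant. Both (A) and (B) allow arbitrarily large curvature. Other recent spectral characterizations of the round $2$-sphere can be found in \cite{BM,LWX}.

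\subsection{The Gauss--Bonnet functional}
Our convention is that the unit sphere has curvature tensor $I_{ijkl}=g_{ik}g_{jl}-g_{il}g_{jk}$. For an algebraic curvature tensor $R$ with Ricci contraction $r$ and scalar contraction $\sigma$, put
\begin{align*}
q(R)&=|R|^2-4|r|^2+\sigma^2,\\
H(R)_{ij}&=2\big(R_{iklm}R_{jklm}-2R_{ikjl}r_{kl}-2r_{ik}r_{jk}+\sigma r_{ij}\big)-\tfrac12q(R)g_{ij},
\end{align*}
in an orthonormal frame. The Lanczos--Lovelock formula \cite{Lovelock,Labbi} and its two classical companions state that, under a variation $\dot g=h$,
\begin{equation}\label{var}
\begin{gathered}
\frac{d}{dt}\int q(\Rm)=-\int\langle H(\Rm),h\rangle,\\
\frac{d}{dt}\int S=-\int\langle\Ric-\tfrac12Sg,h\rangle,\qquad
\frac{d}{dt}\Vol=\frac12\int\langle g,h\rangle .
\end{gathered}
\end{equation}
No derivative of the curvature occurs in \eqref{var}.

\subsection{Smoothing by the Ricci flow}
Consider a sequence $(M_i,g_i)$ satisfying (A), or (B) with $\Lambda$ fixed, with $\varepsilon=\varepsilon_i\to0$. Let $\hat g_i(\tau)$ be the Ricci flow starting at $g_i$. We shall use the following known property.

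\smallskip
\noindent(S) \emph{For every $\alpha>0$ there is $\tau_0>0$ such that, for each fixed $\tau_1\in(0,\tau_0]$ and all large $i$, the flow $\hat g_i$ exists on $[0,\tau_1]$ and satisfies $\tau|\Rm|\leq\alpha$ there. Moreover, $\hat g_i(\tau_1)$ converges smoothly, up to diffeomorphisms, to $(1-2(n-1)\kappa\tau_1)g_0$.}
\smallskip

In case (A), this comes from the theory of the Ricci--DeTurck flow with $C^0$ data \cite{Simon,KL}, in the form given in \cite[Section 3]{BG}. If $\bar g(\tau)$ is a smooth Ricci flow on a closed manifold and $\|g-\bar g(0)\|_{C^0}$ is small, the Ricci--DeTurck flow $\tilde g(\tau)$ from $g$ with background $\bar g(\tau)$ exists for a time independent of $g$, and
\[
|\bar\nabla^k(\tilde g(\tau)-\bar g(\tau))|\leq C_k\,\tau^{-k/2}\,\|g-\bar g(0)\|_{C^0},\qquad k\geq0 .
\]
For smooth $g$, this flow differs from the Ricci flow by diffeomorphisms, and (S) follows.

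In case (B), small balls have almost Euclidean volume by Colding's volume convergence theorem \cite{Colding97}. Perelman's pseudolocality theorem \cite[Theorem 10.1]{Perelman}, in the version of Cavalletti and Mondino \cite{CM} for lower Ricci bounds and almost Euclidean volumes, then gives $|\Rm|\leq\alpha/(2\tau)+C_\alpha$ on a time interval independent of large $i$. The convergence in (S) is Wang's continuous dependence theorem \cite{Wang}: if closed $n$-manifolds with a common lower Ricci bound converge in the Gromov--Hausdorff sense to a smooth closed $n$-manifold, their Ricci flows converge smoothly at positive times to the flow of the limit.

The use of the Ricci flow in $C^0$ questions about curvature follows \cite{Simon,Bamler,BG}.

\subsection{Outline}
The remaining sections cover the following topics.
\begin{itemize}
\item Section 2: A shifted Gauss--Bonnet functional $J$ and its relation to the spectrum
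\item Section 3: Estimates for $J$ along the Ricci flow and near $g_0$
\item Section 4: The main inequality, spectral rigidity, role of the hypotheses
\end{itemize}

\section{Heat invariants and the shifted Gauss--Bonnet functional}
This section expresses one combination of the heat invariants as a sum of squares plus a functional whose gradient is quadratic in the deviation from constant curvature.

\subsection{The functional $J$}
For a metric $g$, set
\[
E=\Rm-\kappa I,\qquad \rho=\Ric-(n-1)\kappa g,\qquad s=S-n(n-1)\kappa .
\]
Then $\rho$ and $s$ are the contractions of $E$. Substituting $\Rm=E+\kappa I$ gives
\begin{equation}\label{four}
\begin{aligned}
\Rm_{iklm}\Rm_{jklm}&=E_{iklm}E_{jklm}+4\kappa\rho_{ij}+2(n-1)\kappa^2g_{ij},\\
\Rm_{ikjl}\Ric_{kl}&=E_{ikjl}\rho_{kl}+(n-2)\kappa\rho_{ij}+\kappa sg_{ij}+(n-1)^2\kappa^2g_{ij},\\
\Ric_{ik}\Ric_{jk}&=\rho_{ik}\rho_{jk}+2(n-1)\kappa\rho_{ij}+(n-1)^2\kappa^2g_{ij},\\
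S\,\Ric_{ij}&=s\rho_{ij}+n(n-1)\kappa\rho_{ij}+(n-1)\kappa sg_{ij}+n(n-1)^2\kappa^2g_{ij}.
\end{aligned}
\end{equation}
With $P=(n-1)(n-2)(n-3)(n-4)$, it follows that
\begin{align}
q(\Rm)&=q(E)+2(n-2)(n-3)\kappa s+n(n-1)(n-2)(n-3)\kappa^2,\label{q}\\
H(\Rm)&=H(E)+2(n-3)(n-4)\kappa\big(\rho-\tfrac12sg\big)-\tfrac12P\kappa^2g,\label{H}\\
\Ric-\tfrac12Sg&=\rho-\tfrac12sg-\tfrac12(n-1)(n-2)\kappa g.\label{G}
\end{align}
Define
\[
J(g)=\int q(\Rm)-2(n-3)(n-4)\kappa\int S+P\kappa^2\,\Vol .
\]
From now on, $C$ denotes constants that depend only on $n$, unless otherwise stated.

\begin{proposition}\label{grad}
Under a variation $\dot g=h$ one has
\begin{equation}\label{dJ}
\frac{dJ}{dt}=-\int\langle H(E),h\rangle,\qquad\text{and hence}\qquad
\Big|\frac{dJ}{dt}\Big|\leq C\int|E|^2|h| .
\end{equation}
\end{proposition}
\begin{proof}
By \eqref{var}, the negative gradient of $J$ is
\[
H(\Rm)-2(n-3)(n-4)\kappa\big(\Ric-\tfrac12Sg\big)-\tfrac12P\kappa^2g .
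\]
By \eqref{H} and \eqref{G}, the terms linear in $E$ cancel, and the coefficient of $P\kappa^2g$ is $-\frac12+1-\frac12=0$.
\end{proof}

\subsection{A spectral functional}
By \eqref{q}, the functional $J$ can also be written as
\begin{equation}\label{J2}
J(g)=\int\big(q(E)+4(n-3)\kappa s+8(n-1)(n-3)\kappa^2\big).
\end{equation}
Comparing with \eqref{heat} leads to the following.

\begin{proposition}\label{spec}
The functional
\begin{equation}\label{F}
F(g)=J(g)+3\|E\|^2+9\|s\|^2
\end{equation}
is a linear combination of $a_0(g)$, $a_1(g)$ and $a_2(g)$ whose coefficients depend only on $n$ and $\kappa$.
\end{proposition}
\begin{proof}
One has
\[
q(E)+3|E|^2+9s^2=2\big(2|E|^2-2|\rho|^2+5s^2\big).
\]
By the traces of \eqref{four}, the right-hand side differs from $2(2|\Rm|^2-2|\Ric|^2+5S^2)$ by a linear combination of $\kappa S$ and $\kappa^2$. Together with \eqref{J2}, this gives
\begin{equation}\label{Fa}
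F=720\,a_2+c_1\kappa\,a_1+c_0\kappa^2a_0,
\end{equation}
where $c_0$ and $c_1$ depend only on $n$.
\end{proof}

It now suffices to show that $J(g)-J(g_0)$ is small compared with $\|E\|^2$. The pointwise bound on $q(E)$ is only $C|E|^2$, so this requires cancellation in the integral.

\section{Estimates for the functional $J$}
In this section, $J$ is estimated along two paths. The first is a Ricci flow, which carries $g$ to a metric smoothly close to $g_0$. The second is a line segment from that metric to one of constant curvature.

\subsection{Along the Ricci flow}
We use the normalization
\begin{equation}\label{flow}
\partial_tg=-2\rho ,
\end{equation}
for which metrics of constant curvature $\kappa$ are stationary. If $\hat g(\tau)$ is a Ricci flow, a solution of \eqref{flow} is given by
\begin{equation}\label{resc}
g(t)=e^{2(n-1)\kappa t}\,\hat g(\tau(t)),\qquad \tau(t)=\int_0^te^{-2(n-1)\kappa t'}dt' .
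\end{equation}
Under \eqref{flow}, the tensor $\partial_t\Rm-\Delta\Rm$, where $\Delta=-\nabla^*\nabla$, is a universal homogeneous quadratic expression in $(\Rm,\kappa)$. The same is true of $\kappa\,\partial_tI$. Hence $\partial_tE-\Delta E$ is a homogeneous quadratic expression in $(E,\kappa)$. It has no $\kappa^2$ term, because it vanishes on the stationary solutions. Therefore
\begin{equation}\label{evol}
\big|\partial_t|E|^2-2\langle E,\Delta E\rangle\big|\leq C(|E|+|\kappa|)|E|^2,\qquad \partial_t\,d\Vol=-s\,d\Vol .
\end{equation}

By \eqref{dJ}, the change in $J$ is controlled by the space-time integral of $|E|^3$. Inserting the bound $|E|\leq\eta/t$ directly into this integral produces a logarithmic divergence at $t=0$. An integration by parts in time avoids it.

\begin{proposition}\label{key}
There is $\eta_0=\eta_0(n)>0$ with the following property. Let $g(t)$, $0\leq t\leq T$, be a smooth solution of \eqref{flow} on a closed manifold, with $|\kappa|T\leq1$ and $t|E|\leq\eta\leq\eta_0$. Then
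\begin{equation}\label{keyest}
\|E(T)\|^2\leq C\|E(0)\|^2,\qquad |J(g(T))-J(g(0))|\leq C\eta\,\|E(0)\|^2 .
\end{equation}
\end{proposition}
\begin{proof}
Put
\[
u(t)=\int|E|^2,\qquad v(t)=\int|\nabla E|^2,\qquad w(t)=\int|E|^3,\qquad W=\int_0^Tw\,dt .
\]
The number $W$ is finite, since the solution is smooth on $[0,T]$. By \eqref{evol},
\[
u'+2v\leq Cw+C|\kappa|u .
\]
Since $|\kappa|T\leq1$, Gronwall's inequality gives
\begin{equation}\label{energy}
\sup_{[0,T]}u+\int_0^Tv\,dt\leq C\big(u(0)+W\big).
\end{equation}

The function $|E|^3$ and the tensor $|E|E$ are of class $C^1$, and $|\nabla(|E|E)|\leq2|E||\nabla E|$. By \eqref{evol} and an integration by parts in space,
\begin{align*}
|w'|&\leq3\Big|\int\langle|E|E,\Delta E\rangle\Big|+C\int(|E|+|\kappa|)|E|^3\\
&\leq6\int|E||\nabla E|^2+C\int(|E|+|\kappa|)|E|^3 .
\end{align*}
Applying $t|E|\leq\eta$ to one factor in each term yields
\[
t|w'|\leq C\eta\,(v+w+|\kappa|u),\qquad Tw(T)\leq\eta\,u(T).
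\]
It follows from these bounds and \eqref{energy} that
\[
W=Tw(T)-\int_0^Ttw'\,dt\leq C\eta\Big(\sup u+\int_0^Tv\,dt+W\Big)\leq C\eta\,\big(u(0)+W\big).
\]
If $\eta_0$ is small, the last term can be absorbed, so that $W\leq C\eta\,u(0)$. The first estimate in \eqref{keyest} now follows from \eqref{energy}. The second follows from \eqref{dJ} with $h=-2\rho$, which gives $|dJ/dt|\leq Cw$.
\end{proof}

\begin{remark}
The bound on $W$ is a parabolic relative of the improved Sobolev inequalities treated in \cite{Ledoux}. The quantity $\sup t|E|$ takes the place of a Besov norm of order $-2$ of the curvature, which scales like the $C^0$ norm of the metric.
\end{remark}

\subsection{Near the constant curvature metric}
The second estimate rests on the classical infinitesimal rigidity of space forms \cite[Chapter 12]{Besse}. It is close in spirit to the local arguments of \cite{Tanno80,Kuwabara,Shar}. Let $L$ be the linearization of $g\mapsto E(g)$ at $g_0$. In this subsection, derivatives refer to $g_0$ and constants may depend on $g_0$.

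\begin{lemma}\label{kernel}
The space $\mathcal K$ of symmetric tensors $h$ with $Lh=0$ and $\dv h=0$ is trivial if $\kappa\neq0$, and consists of the parallel tensors if $\kappa=0$. If $\dv h=0$ and $h$ is $L^2$-orthogonal to $\mathcal K$, then $\|h\|_{H^2}\leq C\|Lh\|$.
\end{lemma}
\begin{proof}
Let $h\in\mathcal K$ and $f=\tr h$. The linearization of $\rho$ vanishes on $h$, which reads \cite[1.174]{Besse}
\[
\nabla^*\nabla h+2\kappa h-2\kappa fg_0-\nabla^2f=0 .
\]
Its trace is $\nabla^*\nabla f=(n-1)\kappa f$. If $\kappa=0$, then $f$ is constant and $h$ is parallel. Conversely, parallel tensors then belong to $\mathcal K$.

If $\kappa\neq0$, then $f=0$. For $\kappa>0$ this uses the fact that the first positive eigenvalue is at least $n\kappa$. Thus $\|\nabla h\|^2=-2\kappa\|h\|^2$, and $h=0$ when $\kappa>0$. When $\kappa<0$, the Weitzenb\"ock formula for traceless divergence-free tensors gives
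\[
0\leq\frac12\int|\nabla_ih_{jk}-\nabla_jh_{ik}|^2=\|\nabla h\|^2+n\kappa\|h\|^2=(n-2)\kappa\|h\|^2,
\]
and again $h=0$.

The principal symbol of $L$ is a nonzero multiple of
\[
\xi_i\xi_kh_{jl}+\xi_j\xi_lh_{ik}-\xi_i\xi_lh_{jk}-\xi_j\xi_kh_{il}.
\]
If $h(\xi,\cdot)=0$, its contraction with $\xi_i\xi_k$ is $|\xi|^4h_{jl}$. The operator $(L,\nabla\dv)$ therefore has injective symbol. Its kernel is $\mathcal K$, because a parallel one-form that is a divergence vanishes. The last assertion is the usual elliptic estimate on the complement of the kernel.
\end{proof}

\begin{proposition}\label{local}
If $g_i\to g_0$ smoothly on $M_0$, there are numbers $\theta_i\to0$ such that
\[
|J(g_i)-J(g_0)|\leq\theta_i\|E(g_i)\|^2 .
\]
\end{proposition}
\begin{proof}
Both sides are invariant under diffeomorphisms. By Ebin's slice theorem \cite{Ebin}, we may assume that $g_i-g_0$ is divergence-free. Write $g_i=g_0+p_i+h_i$ with $p_i\in\mathcal K$ and $h_i\perp\mathcal K$. Both $p_i$ and $h_i$ tend to zero smoothly, and $\dv h_i=0$.

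By Lemma \ref{kernel}, the metric $b_i=g_0+p_i$ equals $g_0$ if $\kappa\ne0$, and is flat with the same connection as $g_0$ if $\kappa=0$. In both cases $E(b_i)=0$ and $J(b_i)=J(g_0)$. The expression of the curvature in terms of the metric gives, uniformly for $0\leq r\leq1$,
\[
\|E(b_i+rh_i)-rLh_i\|\leq C\big(\|p_i\|_{C^0}+\|h_i\|_{C^1}\big)\|h_i\|_{H^2}.
\]
Taking $r=1$ and using Lemma \ref{kernel}, we get $\|h_i\|_{H^2}\leq C\|E(g_i)\|$ for large $i$. Consequently $\|E(b_i+rh_i)\|\leq C\|E(g_i)\|$ for all $r\in[0,1]$. Integrating \eqref{dJ} along the segment yields
\[
|J(g_i)-J(b_i)|\leq C\|h_i\|_{C^0}\|E(g_i)\|^2 .\qedhere
\]
\end{proof}

\section{Spectral rigidity}
The two estimates are now combined into the main inequality. Its spectral consequences are drawn, and the inequality is shown to fail under Gromov--Hausdorff closeness alone.

\subsection{The main inequality}
\begin{theorem}\label{main}
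Let $(M_0,g_0)$ be a closed manifold of constant curvature $\kappa$ and dimension $n\geq3$. For all $\delta>0$ and $\Lambda\geq0$ there is $\varepsilon>0$ such that every closed $n$-manifold $(M,g)$ satisfying \textup{(A)} or \textup{(B)} obeys
\begin{equation}\label{ineq}
\Big|F(g)-F(g_0)-3\|E\|^2-9\|s\|^2\Big|\leq\delta\,\|E\|^2 .
\end{equation}
In particular, with $\delta=1$,
\begin{equation}\label{coercive}
2\int_M|\Rm-\kappa I|^2\leq F(g)-F(g_0).
\end{equation}
Hence, if $g$ is isospectral to $g_0$, or merely has the same $a_0$, $a_1$ and $a_2$, then $g$ has constant curvature $\kappa$.
\end{theorem}
\begin{proof}
By \eqref{F}, the left-hand side of \eqref{ineq} equals $|J(g)-J(g_0)|$. Suppose that \eqref{ineq} fails along a sequence $(M_i,g_i)$ with $\varepsilon_i\to0$. Passing to a subsequence, we may assume that all its terms satisfy the same one of (A) and (B).

Fix $\eta\in(0,\eta_0]$, and let $g_i(t)$ be the solution of \eqref{flow} starting at $g_i$. Apply (S) with $\tau_1=\tau(T)$, where $|\kappa|T\leq1$. By \eqref{resc}, for large $i$,
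\[
t|E(g_i(t))|\leq C(\alpha+|\kappa|T)\qquad\text{on }[0,T].
\]
Choose first $\alpha$ and then $T$, both independent of $i$, so that $\tau(T)\leq\tau_0$ and the right-hand side is at most $\eta$. By (S) and \eqref{resc}, the metrics $g_i(T)$ converge smoothly to $g_0$ up to diffeomorphisms. Propositions \ref{key} and \ref{local} give
\begin{align*}
|J(g_i)-J(g_0)|&\leq|J(g_i)-J(g_i(T))|+|J(g_i(T))-J(g_0)|\\
&\leq C\eta\|E(g_i)\|^2+\theta_i\|E(g_i(T))\|^2\\
&\leq C(\eta+\theta_i)\|E(g_i)\|^2 .
\end{align*}
The constant $C$ depends only on $n$. Taking $C\eta\leq\delta/2$ and $i$ large gives a contradiction. This proves \eqref{ineq} and \eqref{coercive}. The last assertion follows from Proposition \ref{spec}.
\end{proof}

\subsection{Spherical, flat and hyperbolic manifolds}
For the sphere, the closeness required in (B) follows from a one-sided curvature bound.

\begin{corollary}
For every $n\geq3$ there is $\varepsilon_n>0$ such that a closed manifold isospectral to the unit sphere $S^n$ is isometric to it in each of the following cases:
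\begin{enumerate}
\item it admits a $(1+\varepsilon_n)$-bi-Lipschitz diffeomorphism onto $S^n$;
\item it satisfies $\Ric\geq(n-1-\varepsilon_n)g$.
\end{enumerate}
\end{corollary}
\begin{proof}
The manifold has the dimension and volume of $S^n$. Case (1) is condition (A). For case (2), recall Colding's theorem \cite{Colding96} that an $n$-manifold with $\Ric\geq n-1$ and volume close to that of $S^n$ is Gromov--Hausdorff close to $S^n$. Applied after a slight rescaling, it gives (B). In both cases the curvature is $1$ by Theorem \ref{main}. The manifold is thus a quotient of $S^n$ with the same volume, and so it is $S^n$.
\end{proof}

If $g_0$ is hyperbolic and $\varepsilon$ is small, an isospectral metric satisfying (A) or (B) is likewise isometric to $g_0$. Indeed, $M$ is diffeomorphic to $M_0$ by (S), and Mostow rigidity applies. For $\kappa\geq0$, the size of the $C^0$ neighborhood does not depend on the space form.

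\begin{corollary}
For every $n\geq3$ there is $\varepsilon_n>0$ with the following property. If $g_0$ has constant curvature $\kappa\geq0$ on a closed $n$-manifold, and $g$ is isospectral to $g_0$ and satisfies \textup{(A)} with $\varepsilon=\varepsilon_n$, then $g$ has constant curvature $\kappa$.
\end{corollary}
\begin{proof}
If $\kappa>0$, rescale and lift both metrics to $S^n$. The invariants \eqref{heat} are multiplied by the degree of the covering, so Theorem \ref{main} for $S^n$ applies.

If $\kappa=0$, lift $g$ to $\mathbb R^n$. By Koch and Lamm \cite[Theorem 4.3]{KL}, for $\varepsilon$ below a dimensional constant the Ricci--DeTurck flow from this metric exists for all time, stays $C\varepsilon$-close to the Euclidean metric in $C^0$, and satisfies $t|\Rm|\leq C\varepsilon$. By the uniqueness in their theorem, it descends to $M_0$. Proposition \ref{key} then holds for every $T$, with $\eta=C\varepsilon$. The volume stays bounded and the curvature tends to zero, so $J(g(T))\to0$ as $T\to\infty$. Hence $|J(g)|\leq C\varepsilon\|\Rm\|^2$. Since $F(g)=F(g_0)=0$, equation \eqref{F} forces $\Rm=0$ once $C\varepsilon<3$.
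\end{proof}

\subsection{The role of the hypotheses}
In the dimensions where the spectral problem is open, \eqref{coercive} is false if the Ricci bound is dropped from (B).

\begin{proposition}
Let $n\geq7$. There are metrics $g_r$ on $M_0$ that converge to $g_0$ in the Gromov--Hausdorff sense as $r\to0$ and satisfy $F(g_r)<F(g_0)$.
\end{proposition}
\begin{proof}
We first construct a metric $\gamma$ on $\mathbb R^n$, Euclidean outside a compact set, for which the integral $a_2(\gamma)$ is negative. The Schwarzschild metric $(1+|x|^{2-n})^{4/(n-2)}dx^2$ on $\mathbb R^n\setminus\{0\}$ is conformally flat and scalar-flat. Hence $|\Rm|^2=4|\Ric|^2/(n-2)$ and
\[
360\,a_2=\frac{2(6-n)}{n-2}\int|\Ric|^2<0 .
\]
Cutting off both ends at radius $R$ makes them exactly Euclidean and changes $a_2$ by $O(R^{-n})$. Fix $R$ large and glue the two ends into two distant balls of $\mathbb R^n$. This gives a metric with $a_2<0$ on $\mathbb R^n\#(S^1\times S^{n-1})$.

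Now perform the standard surgery on a circle $S^1\times\{\mathrm{pt}\}$, which restores $\mathbb R^n$. In a tube of radius $2\beta$, interpolate to the flat product $S^1\times B^{n-1}(\beta)$. Replace the ball by a rescaled copy of a fixed rotationally symmetric funnel ending in a cylinder over $S^{n-2}(\beta/2)$. Then attach $D^2\times S^{n-2}(\beta/2)$, where $D^2$ is a fixed disk with a product collar. The modified region has curvature $O(\beta^{-2})$ and volume $O(\beta^{n-2})$. Thus $a_2$ changes by $O(\beta^{n-6})$ and remains negative for small $\beta$. This defines $\gamma$.

Finally, cut off $g_0$ in normal coordinates so that it is flat on a ball of radius comparable to $r$. Its curvature stays bounded as $r\to0$. Let $g_r$ be obtained by inserting the non-Euclidean part of $r^2\gamma$ into this ball. Then $g_r\to g_0$ in the Gromov--Hausdorff sense, and \eqref{Fa} gives
\[
F(g_r)-F(g_0)=720\,a_2(\gamma)\,r^{n-4}+O(r^{n-2})<0
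\]
for small $r$.
\end{proof}

\section{Conclusion}
Constant curvature has been shown to be audible, in every dimension, near each closed space form in the $C^0$ topology, and in the Gromov--Hausdorff topology under a lower Ricci bound. The indefinite part of $a_2$ was absorbed into a Gauss--Bonnet functional, whose change along the Ricci flow is small compared with the squared $L^2$ deviation from constant curvature.

Whether the spectrum determines $S^n$ among all closed manifolds for $n\geq7$ remains open. The last proposition shows that the inequality used here cannot decide that question by itself. A natural next step is to ask whether the periodicity of the geodesic flow, which is also visible in the spectrum, can replace the closeness assumption.

\end{document}
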